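# Focal law and stability of geometric filtering in expanding Bose-Einstein condensate shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center of an imploding condensate shell filters out angular momentum, an effect so far quantified by simulation. We derive its analytic law, interactions included. For a thin shell of radius $R$, with $N$ atoms and scattering length $a$, the Gross-Pitaevskii dynamics near the center reduces to a stationary nonlinear scattering problem whose coupling is set by $Na/R$. We prove this reduction, with an error bound, whenever the focus is linearly stable. We also prove that it is stable while the mean field stays below one third of the $p$-wave barrier. Interactions cap the central density and turn the focus into a phase-sensitive amplifier, which becomes unstable to nonspherical modes at strong coupling. Within Bogoliubov theory, the thermal population inside a radius $R_c$ scales as $R_c^{1+\eta}$ with $\eta\propto T$, which gives a thermometer that needs no simulation.

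---

Shell-shaped ultracold gases have been produced in microgravity and in atomic mixtures [1,2]. After release, part of a condensate shell converges on the center and builds a density peak [3]. Tononi, Lewenstein, and Santos [4] found in Gross-Pitaevskii simulations that an imprinted or thermal phase weakens this peak. They explained this geometric filtering through centrifugal turning points, observed an interaction-driven conversion of excited modes into the condensate, and proposed to measure temperature by comparing images with simulations. The simulations were later extended to vortex dipoles [5]. For rings, the central density had been related to coherence in an expansion without interactions [6].

These works give no formula for the central population of a shell, and they leave open how far the filter survives interactions. The second question remains even for very thin shells. The converging density grows as $1/r^2$, so the mean field has the same radial dependence as the centrifugal barrier.

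In this Letter we address both questions by reducing the expansion to a nonlinear Helmholtz equation. Describing a nonlinear focus by a scattering problem is an idea from nonlinear geometric optics [7], where the scattering problem is time dependent. Small solutions of nonlinear Helmholtz equations with prescribed incoming waves were constructed in Refs. [8,9]. Our new results are the reduction itself, the stability and instability of the focus, and the resulting filtering laws. The longer proofs are in the End Matter.

***Model.—*** We use the setting of Ref. [4]. Atoms of mass $M$ leave a radial trap of frequency $\omega_0$ and width $l_0=\sqrt{\hbar/M\omega_0}$, and evolve according to

$$
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+g|\Psi|^2\Big]\Psi,\qquad 
\Psi(\mathbf r,0)=\sqrt{\frac N{4\pi}}\,\frac{e^{-(r-R)^2/2l_0^2}}{\pi^{1/4}l_0^{1/2}R}\,\psi(\Omega),\tag{1}
$$

with $g=4\pi\hbar^2a/M\ge0$. Brackets $\langle\cdot\rangle$ denote averages over the unit sphere. The angular state is any smooth function with $\langle|\psi|^2\rangle=1$. Its component $\psi_l$ of angular momentum $l$ holds the fraction $p_l=\langle|\psi_l|^2\rangle$ of the atoms. The observable is the population $P(t)$ of the ball $r<R_c$, with maximum $P_{\max}$ over time.

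The thin-shell limit is $L=R/l_0\to\infty$ at fixed $Na/R$, $\psi$, and $R_c/l_0$. Measuring lengths in $l_0$ and time in $1/\omega_0$, we write $\Psi=(N/\pi^{3/2}L)^{1/2}u$ and apply the lens transformation [10]

$$
u=e^{-3\pi i/4}k^{3/2}e^{i(r^2+L^2)/2t}\,w(\mathbf y,\tau),\qquad k=\frac Lt,\quad \mathbf y=k\mathbf r,\quad \tau=-Lk .\tag{2}
$$

Equation (1) becomes, exactly,

$$
(2i\partial_\tau+\nabla^2+1)w=\kappa k|w|^2w,\qquad \kappa=\frac{8Na}{\sqrt\pi R}.\tag{3}
$$

In this frame the shell is a nearly monochromatic incoming wave. Its amplitude $e^{-k^2/2}$ at the center changes only over $\tau\sim L$. With $\rho=|\mathbf y|$, we therefore introduce the stationary *focal problem*

$$
(\nabla^2+1)W=\lambda|W|^2W,\qquad 
\rho W=\frac{\psi_{\rm out}(\Omega)e^{i\rho}-\psi(\Omega)e^{-i\rho}}{2i}+O(\rho^{-1}),\tag{4}
$$

where $\psi_{\rm out}$ is unknown. It is to be solved at the instantaneous coupling

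$$
\lambda(t)=\kappa ke^{-k^2}\le\frac{8}{\sqrt{2\pi e}}\frac{Na}{R}\simeq1.94\,\frac{Na}R .\tag{5}
$$

A *branch* is a smooth family of solutions for $0\le\lambda\le\lambda_1$, with smooth $\psi_{\rm out}$, whose remainder in Eq. (4) stays $O(\rho^{-1})$ under differentiation in $\rho$, $\Omega$, and $\lambda$. We call a branch *stable* if its linear response is bounded. This means that solutions of the Bogoliubov equation

$$
(2i\partial_\tau+\nabla^2+1)z-Qz=f,\qquad Qz=\lambda(2|W|^2z+W^2\bar z),\tag{6}
$$

that start from $z=0$ obey $\|z/\rho\|\le K\|\rho f\|$. The norms are $L^2$ in space and time, and $K$ is independent of $\lambda$ and of the duration.

**Theorem 1 (focal law).** *Suppose that $\psi$ has a stable branch on $[0,\lambda_1]$. As long as $\lambda(t)$ has not exceeded $\lambda_1$, the field $u$ is given by Eq. (2) with $w=e^{-k^2/2}W(\mathbf y;\lambda(t))$. The error is $O(L^{-1/5})$ in $L^2(r<R_c)$, uniformly in time.*

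In physical units $k=MRl_0/\hbar t$ and $\mathbf y=k\mathbf r/l_0$. The limiting density and the population are

$$
n(\mathbf r,t)=\frac{Nk^3e^{-k^2}}{\pi^{3/2}Rl_0^2}|W(\mathbf y)|^2,\tag{7}
$$

$$
\frac{P(t)}N=\frac{2R_c}{\sqrt\pi R}\Big[ke^{-k^2}F(X)+O(L^{-1/5})\Big],\qquad 
F(X)=\frac2X\int_0^X\langle|\rho W|^2\rangle\,d\rho,\tag{8}
$$

where $X=kR_c/l_0$. The next result supplies the hypothesis of Theorem 1.

**Theorem 2 (stability).** *For every smooth $\psi$, a stable branch starts at $\lambda=0$. It continues at least until $\sup_{\mathbf y}\lambda\rho^2|W|^2$ reaches $2/3$. For $\psi=1$ and all sufficiently close states, this does not happen for $\lambda\le0.57$.*

The criterion says that $gn$ stays below one third of the $l=1$ barrier $\hbar^2/Mr^2$. Thus every smooth state obeys the focal law during the entire expansion for $Na/R$ below a positive, state-dependent threshold. For nearly uniform shells, $Na/R\le0.29$ suffices. At larger $Na/R$ the law holds at least during the initial rise of the peak.

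***Expansion of phase-imprinted states.—*** At $\lambda=0$ the solution of Eq. (4) is

$$
W_0=\langle e^{-i\mathbf y\cdot\Omega}\psi(\Omega)\rangle=\sum_l(-i)^lj_l(\rho)\psi_l ,
$$

with $j_l$ the spherical Bessel functions. Lommel's integral then gives the ideal filter,

$$
F^{(0)}(X)=\sum_lp_lF_l(X),\qquad F_l(X)=X^2\big[j_l^2-j_{l-1}j_{l+1}\big](X),\tag{9}
$$

where $j_{-1}(X)=\cos X/X$. For large $l$ and $X$, $F_l$ approaches $\sqrt{1-l^2/X^2}$ if $l<X$ and zero otherwise. Equation (9) replaces the turning-point estimate of Ref. [4] by a transmission coefficient for each mode. A uniform shell with $R_c\gg l_0$ has $P_{\max}/N=\sqrt{2/\pi e}\,R_c/R$.

The imprint of Ref. [4] is $\psi=e^{iCY_{20}}\propto e^{ib\cos^2\theta}$, with $b=\sqrt{45/16\pi}\,C$. It gives

$$
W_0\propto\tfrac12\int_{-1}^1e^{ibx^2-iy_3x}J_0\big(y_\perp\sqrt{1-x^2}\big)\,dx,
$$

up to a constant phase. For $C\to\infty$, stationary phase yields $|W_0|^2\simeq(\pi/4b)J_0^2(y_\perp)$, so the point focus spreads into a line. Taking next $X\gg1$ gives $F^{(0)}\simeq\pi X/8b$. Maximizing Eq. (8) over $k$, we find

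$$
\frac{P_{\max}}N\simeq\frac{\pi}{3\sqrt5\,e}\,\frac{R_c^2}{C\,Rl_0}.\tag{10}
$$

The suppression by strong imprinting is therefore algebraic.

***Geometric filtering.—*** We now restore interactions. The two theorems of this section hold for the focal problem at arbitrary coupling.

**Theorem 3 (interacting filter).** *Every solution of Eq. (4) satisfies $\lambda|W|^2\le1$, so the density (7) obeys*

$$
g\,n(\mathbf r,t)\le\frac{MR^2}{2t^2}.\tag{11}
$$

*Moreover, let $B=\sup_\rho\langle|\rho W|^6\rangle^{1/6}$. There is an absolute constant $c$ such that, for $X\ge2$,*

$$
|F(X)-F^{(0)}(X)|\le c\,(B^2+\lambda B^4)\,\frac{\ln X}X .\tag{12}
$$

The first statement is the usual maximum principle for the Ginzburg-Landau equation. At the maximum of $|W|^2$,

$$
0\ge\tfrac12\nabla^2|W|^2=|\nabla W|^2+|W|^2(\lambda|W|^2-1).
$$

The height of the peak is thus capped independently of $N$. By contrast, Eq. (12) shows that a wide window still measures the ideal filter of the *initial* populations $p_l$, despite mode conversion in the core.

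To describe that conversion, we perturb a spherical focus $W=e^{i\delta}\chi(\rho)/\rho$, where $\chi$ is real and tends to $\sin(\rho+\delta)$. Let $V=\lambda\chi^2/\rho^2$. By Eq. (6), static amplitude and phase perturbations feel the potentials $3V$ and $V$. Denote their phase shifts by $\delta_l^{(3)}$ and $\delta_l^{(1)}$, and set $\Theta_l=\delta_l^{(1)}-\delta_l^{(3)}>0$.

For a real spherical harmonic, the radial perturbation at large $\rho$ is proportional to

$$
A_1\sin(\rho-l\pi/2+\delta_l^{(3)})+iA_2\sin(\rho-l\pi/2+\delta_l^{(1)}),
$$

with $A_{1,2}$ real. Its incoming and outgoing fluxes are proportional to $A_1^2+A_2^2\pm2A_1A_2\sin\Theta_l$, respectively. For $\cos\Theta_l\neq0$, the extreme flux gains and the gain averaged over the input phase are therefore

$$
\mathcal G_l^\pm=\frac{1\pm\sin\Theta_l}{1\mp\sin\Theta_l},\qquad 
\overline{\mathcal G}_l=\frac{\mathcal G_l^++\mathcal G_l^-}{2}=1+2\tan^2\Theta_l .\tag{13}
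$$

Conversion into the condensate, as seen in Ref. [4], is one of two possible outcomes. Weak excitations of random phase are amplified instead. The divergence of the gain signals an instability.

**Theorem 4 (instability).** *If $\cos\Theta_l<0$, the spherical focus has an exponentially growing, localized Bogoliubov mode of angular momentum $l$. As $\lambda,l\to\infty$ with a finite positive limiting ratio,*

$$
\Theta_l=\frac{\pi\lambda}{2(2l+1)}+o(1).\tag{14}
$$

*Taking $2l+1\simeq\lambda/2$, every spherical focus with sufficiently large $\lambda$ is unstable.*

The mechanism is pair creation pumped by the counterpropagating incoming and outgoing waves. It is a spherical analog of mirrorless oscillation in optical [11] and atomic [12] four-wave mixing.

***Finite-temperature expansion.—*** For an expansion without interactions, Eq. (7) follows directly from the free propagator by expanding the radial integral about $R$. Since $|W_0|$ and $|\nabla W_0|$ are at most one, the error at fixed $k$ is uniform in $\psi$. The result is linear in the one-body density matrix, so it holds for any many-body angular state.

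Let $g_1(s)=\sum_lp_lP_l(1-s^2/2)$ be the rotationally averaged coherence between points at chord distance $sR$. We average $|W_0|^2$ over directions, as in Debye's scattering formula [13]. The chord has probability density $s/2$, so

$$
\langle|W_0|^2\rangle=\frac1{2\rho}\int_0^2g_1(s)\sin(\rho s)\,ds,\qquad 
g_1(s)=\frac4\pi\int_0^\infty\rho\,\langle|W_0|^2\rangle\sin(\rho s)\,d\rho .\tag{15}
$$

The ideal radial profile at a single time thus determines $g_1$ and every $p_l$.

At low temperature we use Bogoliubov theory in the exponentiated form of Mora and Castin [14]. Write $E_R=\hbar^2/MR^2$, $\epsilon_l=E_Rl(l+1)/2$, and $E_l=\sqrt{\epsilon_l(\epsilon_l+2\gamma)}$, where $\gamma=E_RNa/(\sqrt{2\pi}\,l_0)$. Omitting quantum depletion, as in Ref. [4],

$$
\ln g_1=-\frac1N\sum_{l\ge1}(2l+1)\,n_l\big[1-P_l(1-s^2/2)\big],\qquad 
n_l=\frac{(\epsilon_l+\gamma)/E_l}{e^{E_l/k_BT}-1}.
$$

Take $E_R\ll\gamma\lesssim k_BT$. Beyond the healing length, the $s$ dependence comes from phonons, for which $n_l\simeq k_BT/2\epsilon_l$. The identity

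$$
\sum_{l\ge1}\frac{2l+1}{l(l+1)}P_l(1-s^2/2)=-1-2\ln\frac s2
$$

then gives

$$
g_1(s)\simeq(s/\xi)^{-\eta},\qquad \eta=\frac{2k_BT}{NE_R},\qquad \xi=2e^{-\mathcal D/\eta-1/2}.\tag{16}
$$

Here $\mathcal D=N^{-1}\sum_{l\ge1}(2l+1)n_l$, and $\eta$ is the familiar exponent of algebraic order in two dimensions [15].

For $1\ll X\ll\sqrt{\gamma/E_R}$, we evaluate Eq. (15) with $\int_0^\infty s^{-\eta}\sin(\rho s)ds=\Gamma(1-\eta)\cos(\pi\eta/2)\rho^{\eta-1}$. This yields $F^{(0)}\simeq c_\eta(\xi X)^\eta$, with $c_\eta=\Gamma(1-\eta)\cos(\pi\eta/2)/(1+\eta)$. The population (8) peaks at $k^2=(1+\eta)/2$, where

$$
\frac{P_{\max}}N\simeq\frac{2c_\eta}{\sqrt\pi}\Big(\frac{1+\eta}{2e}\Big)^{(1+\eta)/2}\frac{R_c}R\Big(\frac{\xi R_c}{l_0}\Big)^{\eta}.\tag{17}
$$

The scaling $P\propto R_c^{1+\eta}$ also holds at fixed time. The populations $P_{1,2}$ inside two radii $R_{1,2}$ therefore give

$$
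k_BT\simeq\frac{NE_R}2\left[\frac{\ln(P_2/P_1)}{\ln(R_2/R_1)}-1\right],\tag{18}
$$

which contains neither $a$ nor $l_0$.

Equations (16)–(18) have the accuracy of Bogoliubov theory. If interactions act during the expansion, Eq. (12) bounds their effect on the filter. This last step assumes the focal law for typical thermal realizations, for which we have not proved a uniform error bound.

***Experimental relevance.—*** At fixed temperature, Eq. (17) decreases when the shell thickens or $N$ falls. Both trends were found numerically in Ref. [4].

The sodium shell considered there has $N=10^4$, $R=10\,\mu$m, and $a=55$ Bohr radii. Hence $Na/R\simeq2.9$, and $\lambda$ reaches $5.6$. We have not determined whether the focus is stable at this coupling. The values $L\simeq7$–$33$ used there may also leave sizable finite-thickness corrections. Releasing about a tenth of the atoms, or lowering $a$ tenfold at release, brings a nearly uniform shell into the range of Theorem 2. Large $Na/R$ is the regime in which to look for the instability.

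***Conclusions.—*** Geometric filtering by a thin shell is governed by one stationary equation for as long as its focus is stable. This equation gives the transmission of each angular momentum, bounds the effect of interactions, and leads to a closed thermometric formula. It also shows that the focus can amplify excitations, and that it becomes unstable at strong coupling. The exact threshold and the dynamics beyond it remain open.

## End Matter

***A. Radial Green function.—*** Let $\nu=l+\frac12$, $\hat j_l=\rho j_l$, and $\hat h_l=i\rho h_l^{(1)}=D_le^{i\theta_l}$. Then $\hat j_l=D_l\sin\theta_l$ and $\theta_l'=D_l^{-2}$. The modulus $D_l$ is nonincreasing, and [16]

$$
1\le D_l^2\le(1-\nu^2/\rho^2)^{-1/2}\qquad(\rho>\nu).\tag{A1}
$$

With $\chi=\rho W$ and $\chi_0=\rho W_0$, Eq. (4) reads

$$
\chi=\chi_0-Gf,\qquad f=\lambda|\chi|^2\chi/\rho^2,\tag{A2}
$$

where $G$ has kernel $G_l(\rho,\rho')=\hat j_l(\rho_<)\hat h_l(\rho_>)$ in channel $l$.

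The addition theorem gives $G_l(\rho,\rho)=\frac\rho2\int_0^2e^{i\rho s}P_l(1-s^2/2)\,ds$. Use $|P_l|\le1$ and Bernstein's inequality $|P_l(\cos\theta)|\le(2/\pi\nu\sin\theta)^{1/2}$. Together with Eq. (A1) for $\nu\le\rho/2$ and the monotonicity of $D_l$, they give

$$
|G_l(\rho,\rho')|\le\min\big(\rho_<,\ \rho_<\sqrt{\pi/2\nu},\ \sqrt{\pi\rho_<}\big).\tag{A3}
$$

***B. Proof of Theorem 2.—*** *A resolvent inequality.* Let $\mathcal R_E=(-\nabla^2-E-i0)^{-1}$, with $E$ real. Its kernel is bounded by $1/(4\pi|\mathbf y-\mathbf y'|)$, so Hardy's inequality gives the standard smoothing bound $\|\rho^{-1}\mathcal R_Ef\|\le4\|\rho f\|$ [17]. We claim also that

$$
\operatorname{Re}(f,\mathcal R_Ef)\ge-\tfrac12\|\rho f\|^2.\tag{B1}
$$

This is clear for $E\le0$, and scaling reduces $E>0$ to $E=1$. In momentum space, take the positive Lindhard function

$$
\phi(p)=1+\frac{1-p^2}{2p}\ln\left|\frac{1+p}{1-p}\right|.
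$$

Differentiation gives $\nabla^2\phi=2\,\mathrm{p.v.}\,\phi/(p^2-1)$. The field $\mathbf v=\nabla\phi/\phi$ has only a logarithmic singularity. For smooth, compactly supported $\tilde f$, integration by parts gives

$$
0\le\int|\nabla\tilde f-\mathbf v\tilde f|^2=\int|\nabla\tilde f|^2+2\,\mathrm{p.v.}\!\int\frac{|\tilde f|^2}{p^2-1}.
$$

Plancherel's theorem and density give Eq. (B1).

*Stability.* By Fourier transformation in $\tau$, both bounds hold in space-time for the retarded inverse $\mathcal R$ of $-(2i\partial_\tau+\nabla^2+1)$. By causality they hold on any time interval.

Suppose $\lambda\rho^2|W|^2\le\Lambda<2/3$. As a real symmetric operator, $Q$ satisfies $0\le Q\le3\Lambda/\rho^2$. Equation (6) says $z=-\mathcal R(Qz+f)$, so

$$
\frac{\|\rho Qz\|^2}{3\Lambda}\le\operatorname{Re}(Qz,z)\le\tfrac12\|\rho Qz\|^2+4\|\rho Qz\|\,\|\rho f\|.\tag{B2}
$$

Since $1/3\Lambda>1/2$, this bounds $\|\rho Qz\|$, and hence $\|z/\rho\|$, by a multiple of $\|\rho f\|$. The same calculation at fixed energy excludes nonzero solutions of $z=-\mathcal R_1Qz$ with $z=O((1+\rho)^{-1})$.

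*Continuation.* We solve Eq. (A2) among continuous functions with the norm $\sup_\rho\|\chi(\rho)\|_{H^m(S^2)}/\min(1,\rho)$, where $m\ge2$. Let $\Pi_j$ project on $l>j$.

By Eq. (A3), $G$ maps sources of size $(1+\rho)^{-2}$ in $H^m$ boundedly into this space, and $\|\Pi_jG\|\to0$ as $j\to\infty$. Each single channel is compact, as one sees by truncating the source to a compact interval in $(0,\infty)$. Hence $G$ is compact.

Since $H^m(S^2)$ is an algebra, Eq. (A2) is a smooth equation whose linearization is the identity plus a compact operator. For $\Lambda<2/3$ the linearization is injective, and therefore invertible. The implicit function theorem starts the branch and continues it locally and uniquely.

The norm cannot diverge while $\Lambda<2/3$. Indeed, $\lambda|W|^2\le\min(1,\Lambda/\rho^2)$, and the product estimate $\||\chi|^2\chi\|_{H^m}\le c_m\|\chi\|_\infty^2\|\chi\|_{H^m}$ gives

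$$
\|f\|_{H^m}\le c_m'(1+\rho)^{-2}\|\chi\|_{H^m}.
$$

For large $j$, it follows that $\|\Pi_j\chi\|\le\|\chi_0\|+\frac12\|\chi\|$. Away from $\lambda=0$, the remaining channels are controlled by the pointwise bound on $W$. Compactness then supplies a solution at any endpoint with $\Lambda<2/3$, from which the branch continues.

This holds for every $m$. Elliptic regularity gives smoothness at the origin. At infinity $\chi''+\chi=O(\rho^{-2})$, and likewise for all derivatives in $\Omega$ and $\lambda$. Variation of constants gives the differentiable expansion (4).

*Uniform shell.* For $\psi=1$ the branch is radial by local uniqueness. After removing a constant phase, $\chi$ is real and $\chi''+\chi=V\chi$. Define

$$
H=\chi'^2+\chi^2-\frac{\lambda\chi^4}{2\rho^2},\qquad H'=\frac{\lambda\chi^4}{\rho^3},\qquad H(\infty)=1 .\tag{B3}
$$

As $H\le1$ and $V\le1$, we have $\chi^2\le2$.

Write $(\chi,\chi')=A(\sin\varphi,\cos\varphi)$. Then $\varphi'=1-V\sin^2\varphi\le1$, so every maximum of $\chi^2$ lies at $\rho\ge\pi/2$. At such a maximum, $H\le1$ shows that $x=\lambda\chi^2$ obeys $x(1-2x/\pi^2)\le\lambda$. The left side increases for $x<\pi^2/4$ and exceeds $0.576$ at $x=2/3$.

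Since $x\le2\lambda$, the bound $\lambda\le0.57$ forces $\sup\lambda\chi^2<2/3$. The implicit function theorem extends this to $\psi$ close to $1$ in a sufficiently high Sobolev norm. ∎

***C. Proof of Theorem 1.—*** In this section $\lesssim$ allows fixed powers of $\ln L$. The field obeys $(2i\partial_t+\nabla^2)u=\kappa|u|^2u$, with $u(0)=e^{-(r-L)^2/2}\psi/(2\sqrt L)$. This defocusing equation is globally well posed in $H^1$. We construct an approximation $U$ and then bound $u-U$.

*Norms.* With the time norm outermost, define

$$
\|z\|_S=\|z\|_{L^\infty L^2}+\|z\|_{L^2L^6}+\|z/r\|_{L^2L^2},
$$

$$
\|f\|_{S'}=\inf_{f=f_1+f_2}\big(\|f_1\|_{L^1L^2}+\|rf_2\|_{L^2L^2}\big).
$$

Solutions of $(2i\partial_t+\nabla^2)z=f$ satisfy

$$
\|z\|_S\le c\,(\|z_{\rm initial}\|_2+\|f\|_{S'}).\tag{C1}
$$

This follows from the endpoint Strichartz estimate in its Lorentz form, $L^2L^{6/5,2}\to L^2L^{6,2}$ [18], and from $1/r\in L^{3,\infty}$. Both norms are invariant when the equation is transformed by Eq. (2).

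*Early stage.* Let $\vartheta$ be a smooth step, equal to $0$ below $1$ and to $1$ above $2$. For $t\le t_0=L/\ln L$, set

$$
U=\vartheta(4r/L)\,\frac{\sqrt L\,\psi(\Omega)}{2r\sqrt{1+it}}\exp\Big[-\frac{(r-L)^2}{2(1+it)}\Big].
$$

Then $\|U\|_{H^1}\lesssim L^{1/2}$ and $|U|^2+|\nabla U|^2\lesssim1/[L(1+t)]$. The initial error is $\lesssim L^{-1/2}$ in $H^1$.

The residual of $U$ has three parts. The centrifugal term has relative size $L^{-2}$, the cubic term has relative size $1/[L(1+t)]$, and the cutoff terms are smaller than any power of $1/L$. The total is $\lesssim L^{-1/2}$ in $L^1H^1$.

*Focal stage.* Decompose the stationary solution as

$$
w_*\equiv e^{-k^2/2}W(\mathbf y;\kappa ke^{-k^2})=\vartheta(\rho)\sum_\pm A_\pm(k,\Omega)\frac{e^{\pm i\rho}}\rho+Z .
$$

Here $A_+=e^{-k^2/2}\psi_{\rm out}/2i$, while $A_-=-e^{-k^2/2}\psi/2i$ is defined for all real $k$. The remainder $Z$ and its derivatives are $O((1+\rho)^{-2})$. For $t\ge t_0$, let $U$ be the image under Eq. (2) of

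$$
w_a=\vartheta(\rho)\sum_\pm A_\pm(k\pm\rho/L,\Omega)\frac{e^{\pm i\rho}}\rho+[1-\vartheta(\rho/L)]Z .
$$

The outgoing term involves only couplings reached at earlier times.

At $t_0$, both $A_+$ and $Z$ are smaller than any power of $1/L$. Expanding $(1+it_0)^{-1}$ shows that the incoming term matches the early Gaussian with relative error $O(1/t_0)$. The jump of $U$ is therefore $\lesssim L^{-1/2}$ in $H^1$.

Let $\mathcal E$ be the residual of $w_a$ in Eq. (3). Because $\partial_\tau k=-1/L$, the first derivatives of $A_\pm$ cancel.

For $\rho\le L$, subtract the stationary equation for $w_*$ and use $|w_a-w_*|\lesssim1/L$, which also holds for angular derivatives. What remains is $\partial_k^2A_\pm/(L^2\rho)$, $\partial_kZ/L$, the differences of the centrifugal and cubic terms, and cutoff terms on $1<\rho<2$. Each is $\lesssim L^{-1}(1+\rho)^{-2}$.

For $\rho>L$, we use $(\nabla^2+1)Z=O(\rho^{-3})$. Every term is then $\lesssim L^{-3}$, with Gaussian decay beyond $\rho\sim L\ln L$.

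The laboratory gradient acts as $k\nabla+i\mathbf y/L$ and preserves these bounds. The $\tau$ interval has length $\lesssim L$, so

$$
\|\rho\mathcal E\|_{L^2L^2(\rho<\sqrt L)}+\|\mathcal E\|_{L^1L^2(\rho>\sqrt L)}\lesssim L^{-1/4}.
$$

Thus the residual of $U$ and its gradient are $\lesssim L^{-1/4}$ in $S'$.

*Linear estimate.* We next show that Eq. (C1) holds, uniformly in $L$, for the equation linearized about $U$. In the early stage this follows from $\int\|U\|_\infty^2dt\to0$.

In the focal stage, fix $\varepsilon>0$. Divide the range of $k$ into finitely many intervals, independent of $L$, on which $\lambda$ is almost constant. On each, the linearized potential differs from a frozen $Q$ by at most $\varepsilon/\rho^2$, plus a term supported in $\rho>L^{3/4}$. The latter is $\lesssim L^{-3/2}$, so its time integral tends to zero.

Move these differences into the source. Then subtract the free solution $z_f$ that has this source and the same initial value. The rest solves Eq. (6) with source $Qz_f$ and zero initial value. Stability bounds $\|z/\rho\|$, and Eq. (C1) gives

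$$
\|z\|_S\le c'\big[\|z_{\rm initial}\|_2+\|f\|_{S'}+(\varepsilon+o(1))\|z\|_S\big],
$$

with $c'$ independent of $\varepsilon$ and $L$. For small $\varepsilon$ we absorb the last term and iterate over the intervals.

*Nonlinear estimate.* Let $z=u-U$ and $Y=\|z\|_S+\|\nabla z\|_S$. By Sobolev embedding, $Y$ controls $\|z\|_{L^2L^\infty}$. The cubic terms and their gradients are then $\lesssim Y^3$ in $L^1L^2$.

The quadratic terms and their gradients are $\lesssim Y^2$ in $S'$. This follows from the uniform bound on $|U|+|\nabla U|$ in the early stage, and from $r(|U|+|\nabla U|)\lesssim1$ afterward. The same bounds control the extra source $O(|U||\nabla U||z|)$ in the equation for $\nabla z$ by $\|z\|_S$.

Applying the linear estimate first to $z$ and then to $\nabla z$ gives

$$
Y\lesssim L^{-1/4}+Y^2+Y^3 .
$$

Continuity in the final time yields $Y\lesssim L^{-1/4}$ in each stage.

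Finally, consider $r<R_c$. There $|w_a-w_*|\lesssim1/L$ for $t\ge t_0$, while both $U$ and the focal field are negligible for $t<t_0$. Absorbing the logarithms gives the error $O(L^{-1/5})$. ∎

***D. Proof of Eq. (12).—*** Here $\|\cdot\|$ is the angular root mean square, and $\lesssim$ hides only absolute constants. Flux conservation gives $\|\psi_{\rm out}\|=1$, so $B^2\ge1/2$. Also $\|\chi\|\le B$ and $\|f\|\le\lambda B^3/\rho^2$.

We use the Agmon-Hörmander estimates [19]. For $Y\ge1$ and sources $f_1$ supported in $\rho\ge1$,

$$
\int_0^Y\|\chi_0\|^2\lesssim Y,\qquad 
\int_0^Y\|Gf_1\|^2\lesssim Y\Big[\sum_{n\ge0}\Big(2^n\!\int_{2^n}^{2^{n+1}}\!\|f_1\|^2\Big)^{1/2}\Big]^2 .
$$

We first show that, for $Y\ge j\ge4$,

$$
\int_j^Y\|\Pi_j(\chi-\chi_0)\|^2d\rho\lesssim Y(\lambda B^3/j)^2.\tag{D1}
$$

The part of the source in $\rho'>j/2$ is covered by the second estimate.

For the rest, let $l>j$. On $\rho\le3j/4$ we have $\hat j_l''/\hat j_l\ge7j^2/16\rho^2$, so $\hat j_l/\rho^{j/2}$ increases there by Sturm comparison. Equation (A3) then gives $|G_l(\rho,\rho')|\le j(4\rho'/3j)^{j/2}$ for $\rho'\le j/2$ and $\rho\ge j$. Integrating against $\lambda B^3/\rho'^2$ completes the proof of Eq. (D1).

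Put $c_l=(-i)^l\psi_l$, $d_l=c_l-2i\int_0^\infty\hat j_lf_l\,d\rho$, and $m_l=\|d_l\|^2-\|c_l\|^2$. Flux conservation gives $\sum_lm_l=0$. Letting $Y\to\infty$ in Eq. (D1) gives $\sum_{l>j}|m_l|\lesssim\lambda B^3/j$.

Now integrate $\|\chi\|^2-\|\chi_0\|^2$ over any subinterval of $[3j,6j]$. By Eq. (D1) and the Cauchy-Schwarz inequality, the channels $l>j$ contribute $\lesssim\lambda B^4$.

For $l\le j$, Eqs. (A1) and (A2) give $\chi_l=(d_l\hat h_l-c_l\bar{\hat h}_l)/2i$, with a total error of norm $\lesssim\lambda B^3/j$. These channels contribute the integrand

$$
\frac14\sum_{l\le j}D_l^2m_l-\frac12\operatorname{Re}\sum_{l\le j}\hat h_l^2\,\langle\bar c_l(d_l-c_l)\rangle+O(\lambda B^4/j).
$$

In the first sum, use $D_l^2=1+O(l^2/j^2)$ and $\sum_lm_l=0$, and apply the tail bound on dyadic ranges of $l$. The result is $\lesssim(1+\lambda B^3)/j$. The second sum has integral $O(1)$, because $\hat h_l^2d\rho=D_l^4\,d(e^{2i\theta_l})/2i$ with $D_l$ bounded and monotone.

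Each interval therefore contributes $\lesssim1+\lambda B^4$, and the range $\rho<12$ contributes $\lesssim B^2$. Summing over $O(\ln X)$ intervals proves Eq. (12). ∎

***E. Proof of Theorem 4.—*** *Existence.* Radial solutions of $(\nabla^2+1)v=v^3$ with $0<v(0)<1$ obey $|v|\le v(0)$ and decay as $1/\rho$ [20]. Their squared far-field amplitude is $\lambda$. It depends continuously on $v(0)$, because the potential $v^2$ has an integrable tail, and it vanishes as $v(0)\to0$. By Eq. (B3), $\lambda\ge\rho^2v^2/2$ for all $\rho$, so $\lambda\to\infty$ as $v(0)\to1$. A spherical focus thus exists for every $\lambda$.

*Growing mode.* Insert $z=e^{i\delta}e^{\sigma\tau}\zeta(\rho)Y_l(\Omega)/\rho$ in the homogeneous Eq. (6), with $\sigma\ge0$ and $Y_l$ a real harmonic. Then

$$
\zeta''+[q^2-l(l+1)/\rho^2]\zeta=V(2\zeta+\bar\zeta),\qquad q=\sqrt{1+2i\sigma}.
$$

Consider the regular solution that starts as $c\,\hat j_l(q\rho)$. The coefficient of its incoming wave, which grows with $\rho$ when $\sigma>0$, is proportional to

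$$
\mathcal J_\sigma(c)=c+q^{-1}\int_0^\infty\hat h_l(q\rho)\,V(2\zeta+\bar\zeta)\,d\rho .
$$

The usual Volterra bounds for Jost functions [21] involve only absolute values, so they apply despite the conjugation. Since $\int V d\rho<\infty$, the real-linear map $\mathcal J_\sigma$ is continuous for $\sigma\ge0$ and tends to the identity as $\sigma\to\infty$.

At $\sigma=0$, the map sends $1$ and $i$ to positive multiples of $e^{-i\delta_l^{(3)}}$ and $ie^{-i\delta_l^{(1)}}$. Its determinant therefore has the sign of $\cos\Theta_l$. If that sign is negative, the determinant vanishes at some $\sigma>0$. The corresponding $\zeta$ has no spatially growing part, so it decays exponentially.

*Phase shifts.* For $n=1,3$, the shift $\delta_l^{(n)}$ is the limit at infinity of the variable phase $\beta$ [22], defined by

$$
\beta'=-nVD_l^2\sin^2(\theta_l+\beta),\qquad\beta(0)=0 .
$$

It obeys $-\theta_l\le\beta\le0$. Recall that $V\le2\lambda/\rho^2$ and that $\lambda/\nu$ is bounded.

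At $\rho_1=\nu-K_1\nu^{1/3}$, the Airy asymptotics make $\theta_l$ arbitrarily small for large fixed $K_1$, and give $D_l^2=O(\nu^{1/3})$. The interval $[\rho_1,\nu]$ therefore adds $O(\nu^{-1/3})$ to $\beta$. By Eq. (A1), the intervals $[\nu,(1+\varepsilon)\nu]$ and $[\nu/\varepsilon,\infty)$ add $O(\sqrt\varepsilon)$.

On the remaining interval, Eq. (B3) gives $\chi=A\sin\varphi$ with $A\to1$ and $\varphi'\to1$ uniformly. There both $D_l^{-2}$ and $(\theta_l+\beta)'$ tend to $\sqrt{1-\nu^2/\rho^2}$, which stays away from $0$ and $1$. The product $\sin^2\varphi\,\sin^2(\theta_l+\beta)$ thus averages to $1/4$.

Letting $\nu\to\infty$, and then $\varepsilon\to0$ and $K_1\to\infty$, we obtain

$$
\delta_l^{(n)}=-\frac{n\lambda}4\int_\nu^\infty\frac{d\rho}{\rho\sqrt{\rho^2-\nu^2}}+o(1)=-\frac{n\pi\lambda}{8\nu}+o(1).
$$

Subtracting the cases $n=1$ and $n=3$ gives Eq. (14). ∎
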